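\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem*{theo*}{Theorem}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newtheorem*{ex*}{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ci}{\mathcal{I}}
\newcommand{\cs}{\mathcal{S}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\cv}{\mathcal{V}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\cj}{\mathbb{J}}
\newcommand{\ck}{\mathbb{K}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\KL}{KL}
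\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Law}{Law}

\title[Maximum entropy martingales with given marginals]{Maximum entropy martingales with given marginals: an entropic Strassen theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Strassen's theorem says when given laws on $\R^n$ are the marginals of a martingale. We determine when this martingale can be chosen with finite entropy relative to the product of its marginals, that is, when the martingale Schr\"odinger problem has a solution. For two arbitrary laws in any dimension, this happens if and only if a discrete law of finite Shannon entropy lies between them in the convex order. The least such entropy exceeds the value of the Schr\"odinger problem by a bounded amount on the line. In the worst case, the excess is logarithmic in the plane and linear in dimension four or more. On the line, a formula involving only the quantile functions gives the value within three bits, for all marginals. For marginals with finite differential entropy, in any dimension, the condition reduces to the integrability of the logarithm of a gap function.
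\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A random sequence $(X_1,\dots,X_d)$ with prescribed marginals must often satisfy a structural constraint as well. There are two classical cases: the sequence is almost surely non-decreasing, or it is a martingale. By Strassen \cite{strassen}, the marginals are compatible with the constraint exactly when they increase in the stochastic order or in the convex order, respectively. The maximum entropy principle selects one joint law among the compatible ones, provided that one of them has finite entropy. Strassen's theorem does not say when this is so.

Butucea, Delmas, Dutfoy and Fischer \cite{bddf} answered the question for non-decreasing sequences. If the distribution functions $F_1\ge\dots\ge F_d$ have finite differential entropies $H(F_i)$, then the maximal entropy is
\begin{equation}\label{eq:bddf}
d-1+\sum_{i=1}^d H(F_i)-\sum_{i=2}^d\int_\R \big|\log(F_{i-1}-F_i)\big|\,dF_i .
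\end{equation}
It is therefore finite exactly when the logarithm of the gap between consecutive marginals is integrable. The proof rests on the product form of the maximizer, whose factors can be computed by integration.

For martingales, the problem goes back to Henry-Labord\`ere \cite{hl}, who was motivated by the calibration of financial models. Its static form is due to Nutz and Wiesel \cite{nw}. Given two laws $\mu\preceq\nu$ in convex order on $\R^n$, it reads
\begin{equation}\label{eq:I}
\ci(\mu,\nu)=\inf_{\pi\in\cm(\mu,\nu)}\KL(\pi\,|\,\mu\otimes\nu),
\end{equation}
where $\cm(\mu,\nu)$ is the set of martingale couplings and $\KL$ is the relative entropy. When the value is finite, the minimizer is called the martingale Schr\"odinger bridge. Its density on the line is described in \cite{nw}. Backhoff, Beiglb\"ock, Bifronte and Ley \cite{bbbl} treat arbitrary dimensions, give dual formulas, and identify a continuous-time counterpart. Algorithms are studied in \cite{ccrw,krw,bls}. The descriptions of the bridge in \cite{nw,bbbl} take the finiteness of \eqref{eq:I} as a hypothesis. On the line, the existence of a martingale coupling equivalent to $\mu\otimes\nu$ is characterized by irreducibility, see \cite[Remark 2.2]{nw}, but this does not decide finiteness. We know of no earlier necessary and sufficient condition, apart from the finiteness of the dual problems, even for $n=1$.

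Our aim is to give such conditions. We compare $\ci(\mu,\nu)$ with three quantities. The first is the least Shannon entropy of a discrete law between the marginals:
\begin{equation}\label{eq:S}
\cs(\mu,\nu)=\inf\{\Ent(\eta);\ \mu\preceq\eta\preceq\nu\}.
\end{equation}
The second is defined for $n=1$. Let $Q_\nu\le Q_\mu$ be the integrated quantile functions of the two laws. For $u\in(0,1)$, let $\ell(u)$ be the supremum of the lengths of the intervals around $u$ over which the chord of $Q_\nu$ stays below $Q_\mu$, and set
\[
\cj(\mu,\nu)=\int_0^1\log\frac1{\ell(u)}\,du .
\]
The third is a gap function on $\R^n$. It measures the slack in the convex order for test functions with a kink at $x$:
\begin{equation}\label{eq:D}
D_{\mu,\nu}(x)=\inf\Big\{\int V\,d\nu-\int V\,d\mu;\ V\text{ convex and Lipschitz},\ \diam\partial V(x)\ge1\Big\}.
\end{equation}
On the line, $D_{\mu,\nu}(x)=\int_{-\infty}^x(F_\nu-F_\mu)$. The following statement collects Theorems \ref{theo:sandwich}, \ref{theo:sharp}, \ref{theo:line} and \ref{theo:gap}.

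\begin{theo*}
Let $\mu\preceq\nu$ be laws on $\R^n$ with finite first moments, and write $\ci,\cs,\cj,D$ for the quantities above.
\begin{itemize}
\item[(a)] For a constant $C_n$ depending only on $n$, we have
\[
\ci\le\cs\le\lceil n/2\rceil\,\ci+C_n\log(2+\ci).
\]
In particular, a martingale coupling of finite entropy exists if and only if a discrete law of finite Shannon entropy lies between $\mu$ and $\nu$.
\item[(b)] If $n=1$, then $\cj-\log 8\le\ci\le\cj+\log3$.
\item[(c)] If $\nu$ has finite differential entropy, then $\ci<+\infty$ if and only if $\int|\log D|\,d\mu<+\infty$.
\item[(d)] As $t\to+\infty$, the supremum of $\cs-\ci$ over all pairs with $\ci\le t$ is at most $\log 8$ for $n=1$, of order $\log t$ for $n=2$, and of order $t$ for $n\ge4$.
\end{itemize}
\end{theo*}

Parts (a) and (b) need no density, irreducibility or support assumption. Part (c) is the martingale counterpart, in every dimension, of the criterion given by \eqref{eq:bddf}. The case of $d$ marginals follows, see Theorem \ref{theo:d}. In contrast with \cite{bddf}, we have no closed form for the maximizer. We also leave open the order of the supremum in (d) for $n=3$. The best coefficient of $\ci$ in (a) is only shown to lie between multiples of $\sqrt n$ and of $n$.

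\begin{ex*}
Let $\nu$ be uniform on $[0,1]$. For $\alpha>0$, set $g(x)=c\exp\big(-(x(1-x))^{-\alpha}\big)$ on $(0,1)$, with $c>0$ so small that $|g''|\le1/2$. Let $\mu$ have density $1-g''$ on $(0,1)$. Then $\mu\preceq\nu$ and $D_{\mu,\nu}=g$. For every $\alpha$, the pair is irreducible, and both densities are smooth on $[0,1]$ with values in $[1/2,3/2]$. By (c), a martingale coupling of finite entropy exists if and only if $\alpha<1$.
\end{ex*}

To prove (a), we reduce to finite supports, where the kernel of the optimal coupling is an exponential family. We then show that the exact common information \cite{kle} of such a coupling is controlled by its mutual information. Li and El Gamal \cite{le} proved a bound of this type for log-concave densities, by a dyadic decomposition into product sets. We follow their principle. As our marginals are arbitrary, we replace the dyadic cubes by the shallow cuttings of Matou\v{s}ek \cite{matousek}, refined hierarchically as in Chazelle \cite{chazelle}. Shallow cuttings were applied to related incidence problems by Chan and Har-Peled \cite{chp}. Part (b) comes from counting the intervals of a greedy partition that a martingale can jump over. For (c), we show that every martingale step of size at most $D/2$ preserves domination by $\nu$. The function $D$ quantifies an idea of Ob{\l}\'oj and Siorpaes \cite{os}, who described the irreducible components through the gaps of all convex Lipschitz functions; see also De March and Touzi \cite{dmt}. Averaging and unbiased rounding are standard ways to discretize in the convex order, see Jourdain and Pag\`es \cite{jp}.

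Section \ref{sec:not} fixes the notations and states the reduction to finite supports. Section \ref{sec:sandwich} compares $\ci$ with $\cs$, and Section \ref{sec:line} treats the real line. In Section \ref{sec:gap}, we study the gap function and deduce the result for $d$ marginals. The longer proofs are in Section \ref{sec:proofs}, and Section \ref{sec:overview} lists the notations.

\section{Notations and definitions}\label{sec:not}

\subsection{Convex order and martingales}
All laws on $\R^n$ have a finite first moment. We write $\N=\{0,1,\dots\}$ and use natural logarithms. The letter $C$ denotes absolute constants and $C_n$ denotes constants depending only on $n$. Both may change from line to line.

Let $\cv$ be the set of convex Lipschitz functions on $\R^n$, and let $\partial V(x)$ be the subdifferential of $V\in\cv$ at $x$. We write $\mu\preceq\nu$ if
\[
\Delta(V):=\int V\,d\nu-\int V\,d\mu\ge0\quad\text{for all }V\in\cv .
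\]
The set $\cm(\mu,\nu)$ consists of the laws of the pairs $(X,Y)$ with $X\sim\mu$, $Y\sim\nu$ and $\E[Y|X]=X$. It is convex and weakly compact, and it is non-empty if and only if $\mu\preceq\nu$, see \cite{strassen}. We denote by $\pi_x$ the law of $Y$ given $X=x$ under $\pi$.

\subsection{Entropy}
The mutual information $I(X;Y)$ is the relative entropy of the law of $(X,Y)$ with respect to the product of its marginals. For a purely atomic law, $\Ent(\eta)=-\sum_z\eta(\{z\})\log\eta(\{z\})$, and $\Ent(\eta)=+\infty$ for any other law. The differential entropy is $H(\nu)=-\int f\log f\in[-\infty,+\infty)$ if $\nu$ has density $f$, and $H(\nu)=-\infty$ if it has none. We use the same symbols for random variables.

The quantities $\ci$ and $\cs$ are defined by \eqref{eq:I} and \eqref{eq:S}. Relative entropy is lower semicontinuous and strictly convex, so \eqref{eq:I} has a unique minimizer when it is finite.

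If $\mu\preceq\eta\preceq\nu$, gluing two martingale couplings gives a martingale $(X,Z,Y)$ with marginals $\mu,\eta,\nu$, in which $X$ and $Y$ are independent given $Z$. We call it a \emph{chain through $\eta$}. Since $I(X;Y)\le\Ent(Z)$, we get
\begin{equation}\label{eq:easy}
\ci(\mu,\nu)\le\cs(\mu,\nu).
\end{equation}

We use three elementary bounds. If $N$ takes values in $\N$, comparison with a geometric law gives
\begin{equation}\label{eq:geom}
\Ent(N)\le1+\log(1+\E N),\qquad\text{and}\qquad \Ent(N)\le\log4\ \text{ if }\E N\le1 .
\end{equation}
If $T$ is real, comparison with a Laplace law gives
\begin{equation}\label{eq:laplace}
H(T)\le\log(2e\,\E|T|).
\end{equation}
Finally, if $K\in\N$, $G\in2^{-K}\Z^n$ and $\E|G|\le1+\sqrt n$, then
\begin{equation}\label{eq:grid}
\Ent(K,G)\le(n+1)\log2\cdot\E K+C_n .
\end{equation}
This is Gibbs' inequality for the weights $2^{-(n+1)k}(1+|g|)^{-n-1}$, which are summable over $k\in\N$ and $g\in2^{-k}\Z^n$.

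\subsection{Reduction to finite supports}
A pair $\mu\preceq\nu$ is \emph{elementary} if both laws have finite support and some martingale coupling charges every point of the product of the supports. The next lemma is proved in Section \ref{sec:proof-red}.

\begin{lem}\label{lem:red}
Let $\varphi:[0,+\infty)\to[0,+\infty)$ be non-decreasing. If $\cs\le\varphi(\ci)$ for all elementary pairs on $\R^n$, then $\cs\le\varphi(\ci)$ for all pairs $\mu\preceq\nu$ on $\R^n$ with $\ci<+\infty$.
\end{lem}

\section{Discrete laws between given marginals}\label{sec:sandwich}

The main step is the following proposition, proved in Section \ref{sec:proof-exp}. The constant does not depend on the sizes of the supports.

\begin{prop}\label{prop:exp}
Let $X$ and $Y$ take finitely many values, with $Y\in\R^n$. Suppose that their joint law has density
\begin{equation}\label{eq:gibbs}
p(x,y)=\exp\big(a(x)+b(y)+h(x)\cdot y\big)
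\end{equation}
with respect to the product of the marginals, for some functions $a,b,h$. Then, on an extension of the probability space, there is a discrete random variable $Z$ such that $X$ and $Y$ are independent given $Z$ and
\[
\Ent(Z)\le\lceil n/2\rceil\,I(X;Y)+C_n\log\big(2+I(X;Y)\big).
\]
\end{prop}

\begin{theo}\label{theo:sandwich}
For all $\mu\preceq\nu$ on $\R^n$, we have $\ci\le\cs\le\lceil n/2\rceil\,\ci+C_n\log(2+\ci)$.
\end{theo}

\begin{proof}
By \eqref{eq:easy} and Lemma \ref{lem:red}, it is enough to prove the second inequality for an elementary pair. Let $(X,Y)$ follow the minimizer of \eqref{eq:I}. This minimizer charges every point of the product of the supports. Otherwise, mixing it with a small amount of a coupling that does would decrease the entropy, because $t\log t$ has slope $-\infty$ at $0$. The Lagrange multipliers of the marginal and martingale constraints then give \eqref{eq:gibbs}.

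Take $Z$ from Proposition \ref{prop:exp} and set $Z'=\E[Y|Z]$. By conditional independence, $\E[Y|X,Z]=Z'$. Hence $\E[Z'|X]=X$ and $\E[Y|Z']=Z'$. This gives $\mu\preceq\Law(Z')\preceq\nu$, and $\Ent(Z')\le\Ent(Z)$.
\end{proof}

The theorem also has a qualitative form.

\begin{cor}\label{cor:ac}
Some $\pi\in\cm(\mu,\nu)$ is absolutely continuous with respect to $\mu\otimes\nu$ if and only if there is a purely atomic law $\eta$ with $\mu\preceq\eta\preceq\nu$.
\end{cor}

\begin{proof}
In a chain through a purely atomic law, the law of $(X,Y)$ is a countable mixture of products of laws that are absolutely continuous with respect to $\mu$ and $\nu$. This proves one implication.

Conversely, let $(X,Y)$ be a martingale coupling with density $p$. Set $J=\lceil p(X,Y)\rceil$ and $X'=\E[Y|X,J]$. Given $J=j$, the law of $(X,Y)$ has a bounded density with respect to a product measure, hence finite mutual information. Under the same conditioning, $X'$ is a function of $X$ and $(X',Y)$ is a martingale. Theorem \ref{theo:sandwich} gives a purely atomic law $\eta_j$ between the conditional laws of $X'$ and $Y$. Then $\eta=\sum_j\P(J=j)\eta_j$ satisfies $\mu\preceq\Law(X')\preceq\eta\preceq\nu$.
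\end{proof}

To discuss sharpness, we set
\[
\Gamma_n(t)=\sup\{\cs(\mu,\nu)-\ci(\mu,\nu);\ \mu\preceq\nu\text{ on }\R^n,\ \ci(\mu,\nu)\le t\}.
\]
It is non-decreasing in $n$, since a law dominated by $\nu$ is carried by the affine hull of the support of $\nu$.

\begin{theo}\label{theo:sharp}
Let $t\ge1$.
\begin{itemize}
\item[(a)] We have $\Gamma_1(t)\le\log8$.
\item[(b)] We have $\frac12\log t-C\le\Gamma_2(t)\le C\log(2+t)$.
\item[(c)] If $k\ge2$ is an integer and $n\ge k(k+3)/2-1$, then $\frac{k-1}4\,t-C_n\le\Gamma_n(t)\le C_n t$.
\end{itemize}
\end{theo}

Part (a) is Lemma \ref{lem:cross} below, and the upper bounds in (b) and (c) follow from Theorem \ref{theo:sandwich}. The lower bounds are proved in Sections \ref{sec:proof-plane} and \ref{sec:proof-lattice}. Taking $k=2$ in (c) covers all $n\ge4$. Thus the line is the only space on which $\cs-\ci$ is bounded.

\section{Minimal relative entropy on the real line}\label{sec:line}

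In this section $n=1$. Let $q_\mu$ be the quantile function of $\mu$, and $Q_\mu(u)=\int_0^uq_\mu$ for $u\in[0,1]$. The function $Q_\mu$ is convex and continuous. Recall that $\mu\preceq\nu$ if and only if $Q_\nu\le Q_\mu$ with equality at $u=1$.

\begin{defi}\label{defi:J}
An interval $[a,b]\subset[0,1]$ with $a<b$ is \emph{admissible} if the chord of $Q_\nu$ over $[a,b]$ is at most $Q_\mu$ on $[a,b]$. With $\sup\emptyset=0$, we set
\[
\ell(u)=\sup\{b-a;\ a<u<b,\ [a,b]\text{ admissible}\},\qquad
\cj(\mu,\nu)=\int_0^1\log\frac1{\ell(u)}\,du\in[0,+\infty].
\]
\end{defi}

The function $\ell$ is lower semicontinuous. Subintervals of admissible intervals are admissible by convexity, and so are their non-degenerate limits by continuity.

Suppose that countably many admissible intervals, with disjoint interiors and lengths $m_i$, cover $[0,1]$ up to a null set. Replace $q_\nu$ by its average on each of them. The result is the quantile function of a discrete law $\eta$. On each of these intervals $Q_\eta$ is the chord of $Q_\nu$, so $Q_\nu\le Q_\eta\le Q_\mu$. Therefore
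\begin{equation}\label{eq:partition}
\cs(\mu,\nu)\le\sum_im_i\log(1/m_i).
\end{equation}

\begin{lem}\label{lem:SJ}
For all $\mu\preceq\nu$ on $\R$, we have $\cj\le\cs\le\cj+\log3$.
\end{lem}

\begin{proof}
Let $\eta$ be purely atomic with $\mu\preceq\eta\preceq\nu$. Each atom $z$ corresponds to an interval of length $\eta(\{z\})$ on which $Q_\eta$ is affine. Since $Q_\nu\le Q_\eta\le Q_\mu$, this interval is admissible. Hence $\cj\le\Ent(\eta)$.

Now assume $\cj<+\infty$, so that the open set $\{\ell>0\}$ has full measure. In each component $(\alpha,\beta)$ of this set, choose a point $u_0$. For $i\ge0$, as long as $u_i<\beta$, let $u_{i+1}\in(u_i,\beta]$ be the largest $b$ such that $[u_i,b]$ is admissible. Define $u_{-1},u_{-2},\dots$ symmetrically to the left.

By maximality, no admissible interval contains two of these points in its interior. So they do not accumulate in $(\alpha,\beta)$, and the admissible intervals $[u_{i-1},u_i]$ cover $(\alpha,\beta)$. Let $m_i$ be their lengths. For the same reason, we have $\ell\le M_i:=m_{i-1}+m_i+m_{i+1}$ on $(u_{i-1},u_i)$, where a missing neighbour counts for $0$. Summing over all components and using Jensen's inequality, we get
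\[
\sum m_i\log\frac1{m_i}\le\cj+\sum m_i\log\frac{M_i}{m_i}\le\cj+\log\sum M_i\le\cj+\log3 .
\]
We conclude with \eqref{eq:partition}.
\end{proof}

\begin{lem}\label{lem:cross}
For all $\mu\preceq\nu$ on $\R$, we have $\cs\le\ci+\log8$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:red}, we may assume that the pair is elementary. We may also assume that $\nu$ is not a Dirac mass.

We first check that $Q_\nu<Q_\mu$ on $(0,1)$. Take a martingale coupling with full support, and write $X=q_\mu(U')$ with $U'$ uniform and independent of $Y$ given $X$. Then $Q_\mu(u)=\E[Y\psi(Y)]$, where $\psi(y)=\P(U'\le u|Y=y)$ has values in $(0,1)$ and $\E\psi(Y)=u$. Among all $[0,1]$-valued functions $\psi$ with mean $u$, the minimum of $\E[Y\psi(Y)]$ is $Q_\nu(u)$. A minimizer is $\{0,1\}$-valued except at one atom at most, so the inequality is strict.

Set $u_0=0$, and let $u_i$ be the largest $b$ such that $[u_{i-1},b]$ is admissible. Any interval on which $Q_\nu$ is affine is admissible, so $u_N=1$ for some finite $N$. Let $\kappa_1\le\dots\le\kappa_N$ be the slopes of the corresponding chords of $Q_\nu$.

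Fix $i<N$, and write $[a,b]=[u_{i-1},u_i]$ and $\kappa=\kappa_i$. For $b'\in(b,1]$, the chord over $[a,b']$ exceeds $Q_\mu$ at some breakpoint of $Q_\mu$ in $(a,b')$. There are finitely many breakpoints. Letting $b'$ decrease to $b$, we find $w\in(a,b]$ with
\[
Q_\nu(a)+\kappa(w-a)\ge Q_\mu(w)>Q_\nu(w).
\]
In particular $Q_\nu$ is not affine on $[a,b]$, and so
\[
\theta:=\min\big(\kappa-q_\nu(a+),\ q_\nu(b-)-\kappa\big)>0 .
\]

Let $(X,Y)$ follow the minimizer of \eqref{eq:I}. Write $Y=q_\nu(U)$ with $U$ uniform and independent of $X$ given $Y$. We have
\[
\E(\kappa-X)^+\ge\kappa w-Q_\mu(w)\ge\int_0^a(\kappa-q_\nu).
\]
It follows that
\[
\E(\kappa-Y)^+-\E(\kappa-X)^+\le\int_a^b(\kappa-q_\nu)^+=\int_a^b(q_\nu-\kappa)^+\le(b-a)\,\theta .
\]
By the martingale property, the left-hand side equals
\[
\E\big[(\kappa-Y)^+\ind_{\{X>\kappa\}}+(Y-\kappa)^+\ind_{\{X\le\kappa\}}\big].
\]
Say that the $i$-th interval is \emph{crossed} if either $U<a$ and $X>\kappa$, or $U>b$ and $X\le\kappa$. On this event, the last integrand is at least $\theta$. Thus the $i$-th interval is crossed with probability at most $u_i-u_{i-1}$. The number $M$ of crossed intervals with $i<N$ therefore satisfies $\E M\le1$.

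Let $A$ be the index of the interval containing $U$, and let $B$ be the number of $i<N$ with $\kappa_i<X$. Almost surely, the $i$-th interval is crossed if and only if $A<i\le B$ or $B<i<A$. Hence $A=B-M$ or $A=B+M+1$. As $B$ is a function of $X$, \eqref{eq:geom} gives $\Ent(A|X)\le\log2+\Ent(M)\le\log8$. By \eqref{eq:partition},
\[
\cs\le\Ent(A)=I(X;A)+\Ent(A|X)\le I(X;Y)+\log8 . \qedhere
\]
\end{proof}

Combining the two lemmas with \eqref{eq:easy} gives the main result of this section.

\begin{theo}\label{theo:line}
For all $\mu\preceq\nu$ on $\R$, we have $\cj-\log8\le\ci\le\cj+\log3$.
\end{theo}

\section{Maximum entropy martingale with given marginals}\label{sec:gap}

\subsection{The gap function}
Let $\mu\preceq\nu$ on $\R^n$, and let $D=D_{\mu,\nu}$ be given by \eqref{eq:D}. By homogeneity, $\Delta(V)\ge D(x)\diam\partial V(x)$ for all $V\in\cv$. Let $\bar y$ be the common mean and $R=\int|y-\bar y|\,\nu(dy)$. Testing with $V(y)=(y_1-x_1)^+$ and using Jensen's inequality shows that $0\le D\le R$.

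On the line, we have $\Delta(V)=\int g\,dV''$, where $g(x)=\int_{-\infty}^x(F_\nu-F_\mu)\ge0$. Moreover $\diam\partial V(x)=V''(\{x\})$. Hence $D=g$, as stated in the introduction.

Fix $V\in\cv$ and a closed ball $B$. Let $\Sigma=\bigcup_{z\in B}\partial V(z)$, which is compact, and let $\gamma=\diam\Sigma$. For $x,z\in B$, $g\in\partial V(z)$ and $y\in\R^n$, we have
\begin{equation}\label{eq:sub}
V(y)\ge V(x)+g\cdot(y-x)-\gamma|z-x| .
\end{equation}
Indeed, $V(y)\ge V(z)+g\cdot(y-z)$, and $V(z)\ge V(x)+g'\cdot(z-x)$ for $g'\in\partial V(x)$.

\begin{lem}\label{lem:lip}
If $B$ has centre $x$ and radius $r$, then $\Delta(V)\ge(D(x)-r)\gamma$. In particular, $D$ is $1$-Lipschitz.
\end{lem}

\begin{proof}
Set $\tilde V(y)=\max\big(V(y),\,V(x)+\max_{g\in\Sigma}g\cdot(y-x)\big)$. Then $\tilde V\in\cv$ and $\Sigma\subset\partial\tilde V(x)$. By \eqref{eq:sub}, we have $V\le\tilde V\le V+\gamma r$. Hence $\gamma D(x)\le\Delta(\tilde V)\le\Delta(V)+\gamma r$.

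If $\diam\partial V(x')\ge1$, take $r=|x-x'|$, so that $\gamma\ge1$. We obtain $\Delta(V)\ge D(x)-r$, and thus $D(x')\ge D(x)-|x-x'|$.
\end{proof}

The next two lemmas relate $D(x)$ to the size of the martingale steps that can be made from $x$.

\begin{lem}\label{lem:step}
If $X\sim\mu$, $\E[Z|X]=X$ and $|Z-X|\le D(X)/2$, then $\mu\preceq\Law(Z)\preceq\nu$.
\end{lem}

\begin{proof}
The first relation is Jensen's inequality. For the second, let $V\in\cv$, let $B$ be the ball with centre $x$ and radius $r=D(x)/2$, and let $g\in\partial V(x)$. For $z\in B$, Lemma \ref{lem:lip} gives
\[
V(z)-V(x)-g\cdot(z-x)\le\gamma r\le\Delta(V).
\]
Thus $\E[V(Z)|X]\le V(X)+\Delta(V)$, and so $\E V(Z)\le\int V\,d\nu$.
\end{proof}

\begin{lem}\label{lem:width}
Let $\pi\in\cm(\mu,\nu)$, and set $w(x)=\min_{|v|=1}\int|v\cdot(y-x)|\,\pi_x(dy)$. For all $x_0\in\R^n$ and $r>0$,
\[
D(x_0)\ge2r\,\mu\big(\{x;\ |x-x_0|\le r,\ w(x)\ge8r\}\big).
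\]
\end{lem}

\begin{proof}
Let $V\in\cv$ with $\diam\partial V(x_0)\ge1$, and let $B$ be the ball with centre $x_0$ and radius $r$. Choose $g_1,g_2\in\Sigma$ with $|g_1-g_2|=\gamma\ge1$. For $x\in B$, applying \eqref{eq:sub} to $g_1$ and $g_2$ gives
\[
V(y)-V(x)\ge\tfrac12(g_1+g_2)\cdot(y-x)+\tfrac12\big|(g_1-g_2)\cdot(y-x)\big|-2r\gamma .
\]
Hence $\int V\,d\pi_x-V(x)\ge\gamma(w(x)/2-2r)$, which is at least $2r$ if $w(x)\ge8r$. For the other values of $x$, we have $\int V\,d\pi_x-V(x)\ge0$. It remains to integrate with respect to $\mu$.
\end{proof}

\subsection{The finite entropy criterion}
When $\nu$ is not a Dirac mass, we set
\[
\ck(\mu,\nu)=\int\log\big(R/D(x)\big)\,\mu(dx)\in[0,+\infty].
\]
It is finite if and only if $\int|\log D|\,d\mu<+\infty$.

\begin{theo}\label{theo:gap}
Let $\mu\preceq\nu$ on $\R^n$, where $\nu$ is not a Dirac mass.
\begin{itemize}
\item[(a)] We have $\ci\le\cs\le(n+1)\,\ck+C_n$.
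\item[(b)] If $H(\nu)>-\infty$, then $\ck\le(n+2)\big(\ci+n\log R-H(\nu)\big)+C_n$.
\end{itemize}
In particular, if $H(\nu)>-\infty$, then $\ci<+\infty$ if and only if $\int|\log D|\,d\mu<+\infty$.
\end{theo}

\begin{proof}
Both inequalities are invariant under translations and dilations, so we assume $\bar y=0$ and $R=1$.

(a) Assume $\ck<+\infty$, and let $X\sim\mu$. Let $K$ be the least integer with $\sqrt n\,2^{-K}\le D(X)/2$. Then $K\ge1$ and $2^K\le4\sqrt n/D(X)$. Round each coordinate of $X$, at random and without bias, to one of the two neighbouring multiples of $2^{-K}$, and call the result $Z$. By Lemma \ref{lem:step}, the law of $Z$ lies between $\mu$ and $\nu$. In particular $\E|Z|\le1$, and \eqref{eq:grid} gives $\Ent(Z)\le(n+1)\ck+C_n$.

(b) Assume $\ci<+\infty$, and let $(X,Y)$ follow the minimizer $\pi$ of \eqref{eq:I}. Since $H(\nu)$ is finite, we have $\int H(\pi_x)\,\mu(dx)=H(\nu)-\ci$. In particular $w(X)>0$ almost surely. Set $s(x)=\int|y-x|\,\pi_x(dy)$, so that $w\le s$ and $\E s(X)\le2$.

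Choose an orthonormal basis containing a direction that achieves $w(x)$. The subadditivity of entropy and \eqref{eq:laplace} give
\[
H(\pi_x)\le\log(2e\,w(x))+(n-1)\log(2e\,s(x)).
\]
Therefore $\log^+(1/w(x))\le-H(\pi_x)+n\log(2e)+ns(x)$.

Let $K$ be the least element of $\N$ with $8\sqrt n\,2^{-K}\le w(X)$. By the previous bound,
\[
\log2\cdot\E K\le\ci-H(\nu)+C_n .
\]
Let $G=2^{-K}\lfloor2^KX\rfloor$, coordinatewise, so that $\E|G|\le1+\sqrt n$. The values of $X$ for which $(K,G)=(k,g)$ form a set of diameter at most $r=\sqrt n\,2^{-k}$, on which $w\ge8r$. By Lemma \ref{lem:width}, we have $D\ge2^{-k}\,\P(K=k,G=g)$ on this set. Using \eqref{eq:grid}, we obtain
\[
\ck\le\log2\cdot\E K+\Ent(K,G)\le(n+2)\log2\cdot\E K+C_n,
\]
and (b) follows.
\end{proof}

\begin{rem}
Some assumption on $\nu$ is needed in (b). If $\mu=\nu$ is uniform on two points, then $D=0$ while $\ci=\log2$. Theorems \ref{theo:sandwich} and \ref{theo:line} cover such marginals.
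\end{rem}

\subsection{Several marginals}
We can now state the martingale counterpart of the main theorem of \cite{bddf}.

\begin{theo}\label{theo:d}
Let $\mu_1\preceq\dots\preceq\mu_d$ be laws on $\R^n$, and consider the martingales $(X_1,\dots,X_d)$ with $X_i\sim\mu_i$. Set $\mathbb{D}=\sum_{i=2}^d\int|\log D_{\mu_{i-1},\mu_i}|\,d\mu_{i-1}$.
\begin{itemize}
\item[(a)] If $H(\mu_i)=-\infty$ for some $i$, or if $\mathbb{D}=+\infty$, then all these martingales have entropy $-\infty$.
\item[(b)] Otherwise, exactly one martingale law has maximal entropy. It is a Markov chain, and its entropy is the finite number
\[
H^*=\sum_{i=1}^dH(\mu_i)-\sum_{i=2}^d\ci(\mu_{i-1},\mu_i).
\]
For $n=1$, we have moreover
\[
-(d-1)\log3\le H^*-\sum_{i=1}^dH(\mu_i)+\sum_{i=2}^d\cj(\mu_{i-1},\mu_i)\le(d-1)\log8 .
\]
\end{itemize}
\end{theo}

\begin{proof}
By subadditivity, we may assume that all the $H(\mu_i)$ are finite. For a martingale with law $P$, we then have $H(P)=\sum_iH(\mu_i)-\KL(P\,|\otimes_i\mu_i)$. The chain rule gives
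\[
\KL(P\,|\otimes_i\mu_i)=\sum_{i=2}^dI\big((X_1,\dots,X_{i-1});X_i\big)\ge\sum_{i=2}^dI(X_{i-1};X_i)\ge\sum_{i=2}^d\ci(\mu_{i-1},\mu_i).
\]
By Theorem \ref{theo:gap}, the last sum is finite if and only if $\mathbb{D}<+\infty$. In that case, equality holds throughout exactly for the Markov chain whose consecutive pairs are the minimizers of \eqref{eq:I}. This chain is a martingale. The bounds for $n=1$ follow from Theorem \ref{theo:line}.
\end{proof}

The last display needs no assumption on the marginals. Thus, for arbitrary $\mu_1\preceq\dots\preceq\mu_d$, the least relative entropy of a martingale with respect to $\otimes_i\mu_i$ is $\sum_i\ci(\mu_{i-1},\mu_i)$. Theorems \ref{theo:sandwich} and \ref{theo:line} apply to each term.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Lemma \ref{lem:red}}\label{sec:proof-red}
Let $(X,Y)$ follow the minimizer of \eqref{eq:I}, and set $\bar y=\E Y$. Let $(\cb_k)_{k\ge2}$ be an increasing sequence of finite $\sigma$-fields generating the Borel sets of $\R^n$. Define
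\[
Y_k=\E[Y\,|\,Y^{-1}(\cb_k)],\qquad X_k=\E[Y_k\,|\,X^{-1}(\cb_k)].
\]
The pair $(X_k,Y_k)$ is a martingale with finitely many values, and $I(X_k;Y_k)\le I(X;Y)$. By martingale convergence, it tends to $(X,Y)$ in $L^1$.

Mix its law with the product of its marginals, with weights $1-1/k$ and $1/k$. Then apply the bijection $x\mapsto(1-1/k)x+\bar y/k$ to the first coordinate. The result is a martingale coupling of a pair $(\mu_k,\nu_k)$, and it charges every point of the product of the supports. By convexity of relative entropy, $\ci(\mu_k,\nu_k)\le\ci(\mu,\nu)$. Moreover, $\mu_k\to\mu$ and $\nu_k\to\nu$ in the Wasserstein distance $W_1$.

By assumption, there are laws $\eta_k$ with $\mu_k\preceq\eta_k\preceq\nu_k$ and $\Ent(\eta_k)\le\varphi(\ci(\mu,\nu))+1/k$. Testing with the convex functions $(|z|-r)^+$ shows that the $\eta_k$ are uniformly integrable. A subsequence therefore converges in $W_1$ to a law $\eta$, and $\mu\preceq\eta\preceq\nu$. Finally, $\Ent(\eta)$ is the supremum of the entropies of the finite partitions whose cells have $\eta$-null boundaries. Hence $\Ent(\eta)\le\liminf\Ent(\eta_k)$ along the subsequence, which proves the lemma. \qed

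\subsection{Shallow cuttings}
We use the following theorem from \cite{matousek}. Simplices are closed, full-dimensional and possibly unbounded. The words ``below'' and ``non-vertical'' refer to the last coordinate.

\begin{theo}[Matou\v{s}ek]\label{theo:mat}
Consider $N$ non-vertical hyperplanes in general position in $\R^m$, where $m\ge2$. Let $1\le r\le N$ and $0\le k\le N$. The set of points having at most $k$ of the hyperplanes strictly below them can be covered by at most
\[
C_m\,r^{\lfloor m/2\rfloor}(1+kr/N)^{\lceil m/2\rceil}
\]
simplices, such that the interior of each simplex meets at most $N/r$ of the hyperplanes.
\end{theo}

We need a weighted form. Given a finite family of points $(\xi_x)_{x\in A}$, say that a hyperplane \emph{splits} $A'\subset A$ if there are points $\xi_x$ with $x\in A'$ strictly on each of its two sides.

\begin{lem}\label{lem:cut}
Let $W$ be a measure of finite mass $|W|$ on the non-vertical hyperplanes of $\R^m$ that contain none of the $\xi_x$. Let $s>0$, and suppose that, for each $x\in A$, the hyperplanes below $\xi_x$ have mass at most $2s$. Then $A$ has a partition into at most $C_m\max(1,|W|/s)^{\lfloor m/2\rfloor}$ parts such that, for each part, the hyperplanes splitting it have mass at most $s$.
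\end{lem}

\begin{proof}
We may assume that $r=|W|/s>1$. The \emph{type} of a hyperplane avoiding the $\xi_x$ is the set of $x$ such that $\xi_x$ lies above it. There are finitely many types, and the hyperplanes of a given type form an open set. So we can choose families of $N$ hyperplanes in general position whose type frequencies converge to those of $W/|W|$ as $N\to+\infty$.

For large $N$, each $\xi_x$ has at most $k=\min(N,\lfloor3N/r\rfloor)$ of these hyperplanes below it. Apply Theorem \ref{theo:mat}, and assign each $x$ to a simplex containing $\xi_x$. A hyperplane that splits one of the resulting parts meets the interior of its simplex. So each part is split by a proportion at most $1/r$ of the family. Some partition of $A$ occurs for infinitely many $N$, and it has the required properties.
\end{proof}

\subsection{Proof of Proposition \ref{prop:exp}}\label{sec:proof-exp}
Let $\mu$ and $\nu$ be the laws of $X$ and $Y$, and write $I=I(X;Y)$. Given $(X,Y)$, let $T$ be uniform on $(0,p(X,Y))$. The law of $(X,Y,T)$ is
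\begin{equation}\label{eq:hypo}
\ind_{\{0<t<p(x,y)\}}\,\mu(dx)\,\nu(dy)\,dt .
\end{equation}
We discard the finitely many $t$ that are values of $p$. In $\R^{n+1}$, consider the points and hyperplanes
\[
\xi_x=(h(x),a(x)),\qquad \Pi_{y,t}=\{(h,a);\ a=\log t-b(y)-h\cdot y\}.
\]
By \eqref{eq:gibbs}, we have $t<p(x,y)$ if and only if $\Pi_{y,t}$ is below $\xi_x$.

\emph{Step 1: scales.} Let $E_0=(0,1]$ and $E_j=(e^{j-1},e^j]$ for $j\ge1$. Define $J$ by $T\in E_J$. The function $p\log p-p+1$ is non-negative and has integral $I$ with respect to $\mu\otimes\nu$. Thus
\[
\E\log^+T=\int_{\{p>1\}}(p\log p-p+1)\,d(\mu\otimes\nu)\le I .
\]
With \eqref{eq:geom}, this gives
\begin{equation}\label{eq:J}
\E J\le I+1,\qquad\Ent(J)\le1+\log(2+I).
\end{equation}

\emph{Step 2: partitions.} Let $W_j$ be the image of $\nu(dy)\ind_{E_j}(t)\,dt$ under $(y,t)\mapsto\Pi_{y,t}$. Then $|W_j|\le e^j$. The $W_j$-mass of the hyperplanes below $\xi_x$ is
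\[
m_j(x):=\P(J=j|X=x)\le1 .
\]
Apply Lemma \ref{lem:cut} with $m=n+1$ and $s=1$. As $\lfloor m/2\rfloor=\lceil n/2\rceil$, we obtain a partition $\ca_{j,0}$ of the support of $\mu$ into at most $C_ne^{j\lceil n/2\rceil}$ parts, each split by $W_j$-mass at most $1$.

Suppose that $\ca_{j,k}$ has been defined and that each of its parts is split by mass at most $2^{-k}$. To each part, apply Lemma \ref{lem:cut} with $s=2^{-k-1}$ and with $W_j$ restricted to the hyperplanes that split this part. The restricted measure has total mass at most $2s$, so the hypothesis holds and we get at most $C_n$ subparts. They form the partition $\ca_{j,k+1}$. By induction, for a constant $c\ge2$ depending only on $n$,
\begin{equation}\label{eq:count}
\#\ca_{j,k}\le c^{\,k+1}e^{j\lceil n/2\rceil},
\end{equation}
and each part of $\ca_{j,k}$ is split by $W_j$-mass at most $2^{-k}$.

\emph{Step 3: the variable $Z$.} Let $K$ be the least $k\ge0$ such that $\Pi_{Y,T}$ does not split the part of $\ca_{J,k}$ containing $X$. By \eqref{eq:hypo} and Step 2,
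\[
\P(J=j,\,K>k\,|\,X=x)\le\min\big(m_j(x),2^{-k}\big).
\]
For $0<\rho\le1$, we have $\sum_{k\ge0}\min(\rho,2^{-k})\le\rho\,(3+\log_2(1/\rho))$. Hence
\begin{equation}\label{eq:K}
\E K\le3+\frac{\Ent(J|X)}{\log2}\le3+\frac{\Ent(J)}{\log2}.
\end{equation}
In particular $K$ is finite almost surely. Set $Z=(J,K,A)$, where $A$ is the part of $\ca_{J,K}$ containing $X$.

Fix $j$, $k$ and $A_0\in\ca_{j,k}$. The set of $(x,y,t)$ with $t<p(x,y)$ and $Z=(j,k,A_0)$ is described by the following conditions:
\begin{itemize}
\item $x\in A_0$;
\item $t\in E_j$, the hyperplane $\Pi_{y,t}$ is below $\xi_{x'}$ for all $x'\in A_0$, and, if $k\ge1$, it splits the part of $\ca_{j,k-1}$ containing $A_0$.
\end{itemize}
The first condition involves only $x$, and the second only $(y,t)$. By \eqref{eq:hypo}, the variables $X$ and $(Y,T)$ are independent given $Z$.

Finally, \eqref{eq:count} gives
\[
\Ent(Z)\le\Ent(J)+\Ent(K)+\lceil n/2\rceil\,\E J+(1+\E K)\log c .
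\]
By \eqref{eq:geom}, \eqref{eq:J} and \eqref{eq:K}, the right-hand side is at most $\lceil n/2\rceil I+C_n\log(2+I)$. \qed

\subsection{Proof of the lower bound in Theorem \ref{theo:sharp} (b)}\label{sec:proof-plane}
Identify $\R^2$ with the complex plane. Let $\lambda$ be the uniform law on $\R/2\pi\Z$, and set $\delta(\theta)=1-\cos\theta$. For $|\theta|\le\pi$, we have $2\theta^2/\pi^2\le\delta(\theta)\le\theta^2/2$. The constants $c_j=\big(\int e^{-4^j\delta}\,d\lambda\big)^{-1}$, $j\ge1$, therefore satisfy $2^j/C\le c_j\le C2^j$.

Fix an integer $L\ge1$. Let $(\Theta,J,\Phi)$ have density
\[
p=c_J\exp\big(-4^J\delta(\Phi-\Theta)\big)
\]
with respect to the product of $\lambda$, the uniform law on $\{1,\dots,L\}$, and $\lambda$. Both $\Theta$ and $(J,\Phi)$ are uniform. Set $Y=4^Je^{i\Phi}$ and $X=\E[Y|\Theta]$. By symmetry, $X=\rho e^{i\Theta}$ for a constant $\rho>0$. Let $\mu$ and $\nu$ be the laws of $X$ and $Y$. Since $X$ determines $\Theta$ and $Y$ determines $(J,\Phi)$, the function $p$ is the density of a martingale coupling with respect to $\mu\otimes\nu$.

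We have $\log p=\log c_J-4^J+X\cdot Y/\rho$. Thus $\E\log p$ takes the same value $\tau$ under every coupling in $\cm(\mu,\nu)$. Evaluating it under the coupling with density $p$ gives
\begin{equation}\label{eq:tau}
\ci(\mu,\nu)\le\tau\le L+C .
\end{equation}

Now let $\eta$ lie between $\mu$ and $\nu$, with $\Ent(\eta)<+\infty$. Consider a chain $(X,Z,Y)$ through $\eta$, and read $\Theta,J,\Phi$ from $X$ and $Y$. Fix an atom $z$ of mass $s$, and write $\E_z$ for the expectation given $Z=z$. Under this conditioning, $\Theta$ and $(J,\Phi)$ are independent, and their laws are at most $1/s$ times the uniform laws.

In particular, for any fixed $\phi$, the angle $\Theta$ is at distance at least $\pi s/2$ from $\phi$ with conditional probability at least $1/2$. With $\sigma_j=s2^j$, it follows that
\[
\E_z\big[4^J\delta(\Phi-\Theta)\big]\ge\E_z[\sigma_J^2]/4 .
\]
Moreover $2\log(sp)\le C+\log\sigma_J^2-2\cdot4^J\delta(\Phi-\Theta)$. Therefore
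\[
2\,\E_z\log(sp)\le C+\E_z\log F,\qquad\text{where}\quad F=\sigma_J^2\,e^{-\sigma_J^2/4}\,e^{-4^J\delta(\Phi-\Theta)} .
\]
Integrating first in $(J,\Phi)$ for fixed $\Theta$, we get
\[
\E_zF\le\frac1{sL}\sum_{j=1}^L\frac{\sigma_j^2e^{-\sigma_j^2/4}}{c_j}\le\frac CL\sum_{j\in\Z}\sigma_je^{-\sigma_j^2/4}\le\frac CL,
\]
uniformly in $s$. By Jensen's inequality, $\E_z\log(sp)\le C-\frac12\log L$. Averaging over $z$ gives $\tau-\Ent(\eta)\le C-\frac12\log L$.

With \eqref{eq:tau}, we obtain a pair such that $\ci\le L+C$ and $\cs-\ci\ge\frac12\log L-C$. For large $t$, take $L=\lfloor t-C\rfloor$. For bounded $t$, the claim follows from $\Gamma_2\ge0$. \qed

\subsection{Proof of the lower bound in Theorem \ref{theo:sharp} (c)}\label{sec:proof-lattice}
We use a standard lattice configuration of points and hyperplanes, see Apfelbaum and Sharir \cite{as}, together with Erickson's quadratic lifting \cite{erickson}. It is enough to treat $n=k(k+3)/2-1$.

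Let $N\ge2$. Let $U$ and $A$ be uniform on $\{1,\dots,N\}^{k-1}$, and let $B$ be uniform on $\{1,\dots,N^2\}$, all three independent. Set $S=A\cdot U+B\in\{1,\dots,kN^2\}$. Let $Y\in\R^n$ be the vector of all monomials of degree $1$ or $2$ in the $k$ coordinates of $(U,S)$, except $S^2$. Set $X=\E[Y|A,B]$, and let $\mu$ and $\nu$ be the laws of $X$ and $Y$.

The vector $Y$ determines $(U,S)$. The vector $X$ determines $(A,B)$, since it gives the conditional mean of $S$ and the conditional covariances of $S$ with the coordinates of $U$. Every atom of $\mu$ or $\nu$ has mass at most $N^{-(k+1)}$. Moreover,
\[
\ci(\mu,\nu)\le I(X;Y)=\Ent(U,S)-\Ent(U)\le\log(kN^2).
\]

For an arbitrary coupling of $\mu$ and $\nu$, read $(A,B)$ from $X$ and $(U,S)$ from $Y$. Then
\[
(S-A\cdot U-B)^2=S^2+\Lambda_X(Y),
\]
where $\Lambda_x$ is an affine function for each $x$. Under any martingale coupling, the expectation of this square is $\E S^2+\E\Lambda_X(X)$. It depends only on the marginals, so it is $0$. Hence $S=A\cdot U+B$ almost surely under every martingale coupling.

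Consider a chain through a purely atomic law $\eta$ between $\mu$ and $\nu$, and fix an atom $z$. Let $\ca_z$ and $\cb_z$ be the supports of $(A,B)$ and $(U,S)$ given $Z=z$. By conditional independence, $s=a\cdot u+b$ for all $(a,b)\in\ca_z$ and all $(u,s)\in\cb_z$. So $a$ determines $b$ on $\ca_z$, and $u$ determines $s$ on $\cb_z$. Furthermore, $(a-a')\cdot(u-u')=0$ for all such $a,a',u,u'$. The affine hulls of these $a$ and of these $u$ thus have dimensions with sum at most $k-1$.

An affine subspace of dimension $j$ contains at most $N^j$ points of $\{1,\dots,N\}^{k-1}$. Hence $\#\ca_z\cdot\#\cb_z\le N^{k-1}$, and
\[
\eta(\{z\})^2\le\P\big((A,B)\in\ca_z\big)\,\P\big((U,S)\in\cb_z\big)\le N^{k-1}N^{-2(k+1)}=N^{-(k+3)} .
\]
This proves $\cs(\mu,\nu)\ge\frac{k+3}2\log N$. For large $t$, take $N=\lfloor(e^t/k)^{1/2}\rfloor$. Then $\ci\le t$ and $\cs-\ci\ge\frac{k-1}4\,t-C_n$. For bounded $t$, the claim follows from $\Gamma_n\ge0$. \qed

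\section{Overview of the notations}\label{sec:overview}

\begin{itemize}
\item[-] $\preceq$, $\cm(\mu,\nu)$: the convex order and the set of martingale couplings.
\item[-] $\cv$, $\Delta(V)$: the convex Lipschitz functions and the difference $\int V\,d\nu-\int V\,d\mu$.
\item[-] $\KL$, $I$, $\Ent$, $H$: relative entropy, mutual information, Shannon entropy and differential entropy.
\item[-] $\ci$: the value of the martingale Schr\"odinger problem, see \eqref{eq:I}.
\item[-] $\cs$: the least Shannon entropy of a law between the marginals, see \eqref{eq:S}.
\item[-] $\Gamma_n(t)$: the supremum of $\cs-\ci$ on $\R^n$ under the constraint $\ci\le t$.
\item[-] $Q_\mu$, $\ell$, $\cj$: the integrated quantile function, the admissible length and its logarithmic integral, see Definition \ref{defi:J}.
\item[-] $D$, $\ck$: the gap function \eqref{eq:D} and its logarithmic integral, see Section \ref{sec:gap}.
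\end{itemize}

\begin{thebibliography}{99}

\bibitem{as} R.~Apfelbaum and M.~Sharir. Large complete bipartite graphs in incidence graphs of points and hyperplanes. \emph{SIAM J. Discrete Math.}, 21:707--725, 2007.

\bibitem{bbbl} J.~Backhoff, M.~Beiglb\"ock, G.~Bifronte, and A.~Ley. Bridging classical and martingale Schr\"odinger bridges. arXiv:2604.01299, 2026.

\bibitem{bls} G.~Bifronte, A.~Ley, and M.~Sylvestre. On the linear convergence of SISTA for entropic martingale optimal transport. arXiv:2610.26504, 2026.

\bibitem{bddf} C.~Butucea, J.-F. Delmas, A.~Dutfoy, and R.~Fischer. Maximum entropy distribution of order statistics with given marginals. \emph{Bernoulli}, 24:115--155, 2018.

\bibitem{chp} T.~M. Chan and S.~Har-Peled. On the number of incidences when avoiding an induced biclique in geometric settings. arXiv:2112.14829.

\bibitem{chazelle} B.~Chazelle. Cutting hyperplanes for divide-and-conquer. \emph{Discrete Comput. Geom.}, 9:145--158, 1993.

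\bibitem{ccrw} F.~Chen, G.~Conforti, Z.~Ren, and X.~Wang. Convergence of Sinkhorn's algorithm for entropic martingale optimal transport problem. Preprint, 2024.

\bibitem{dmt} H.~De~March and N.~Touzi. Irreducible convex paving for decomposition of multidimensional martingale transport plans. \emph{Ann. Probab.}, 47:1726--1774, 2019.

\bibitem{erickson} J.~Erickson. New lower bounds for Hopcroft's problem. \emph{Discrete Comput. Geom.}, 16:389--418, 1996.

\bibitem{hl} P.~Henry-Labord\`ere. From (martingale) Schr\"odinger bridges to a new class of stochastic volatility models. Preprint, 2019.

\bibitem{jp} B.~Jourdain and G.~Pag\`es. Quantization and martingale couplings. arXiv:2012.10370, 2020.

\bibitem{krw} A.~Kazeykina, Z.~Ren, and H.~Wang. Exponential convergence of Sinkhorn algorithm for entropy martingale optimal transport. arXiv:2609.18850, 2026.

\bibitem{kle} G.~R. Kumar, C.~T. Li, and A.~El~Gamal. Exact common information. arXiv:1402.0062, 2014.

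\bibitem{le} C.~T. Li and A.~El~Gamal. Distributed simulation of continuous random variables. \emph{IEEE Trans. Inform. Theory}, 63:6329--6343, 2017.

\bibitem{matousek} J.~Matou\v{s}ek. Reporting points in halfspaces. \emph{Comput. Geom.}, 2:169--186, 1992.

\bibitem{nw} M.~Nutz and J.~Wiesel. On the martingale Schr\"odinger bridge between two distributions. arXiv:2401.05209, 2024.

\bibitem{os} J.~Ob{\l}\'oj and P.~Siorpaes. Structure of martingale transports in finite dimensions. arXiv:1702.08433, 2017.

\bibitem{strassen} V.~Strassen. The existence of probability measures with given marginals. \emph{Ann. Math. Statist.}, 36:423--439, 1965.

\end{thebibliography}

\end{document}
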